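\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,a4,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\qg}{\mathbb{G}}
\newcommand{\pag}{\mathscr{O}(\qg)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Aop}{\mathcal{A}^{\mathrm{op}}}
\newcommand{\CS}{C(S^{N-1}_\times)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[An addition formula on quantum spheres]{An addition formula and
invariant Markov semigroups on quantum spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Das, Franz and Wang that classifies
the invariant Markov semigroups on the classical sphere $S^{N-1}$, the
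half-liberated sphere $S^{N-1}_*$, and the free sphere $S^{N-1}_+$. The three
cases are treated together, by means of an addition formula for spherical
harmonics. This formula identifies invariant Markov operators with probability
measures on $[-1,1]$, and the generators are then obtained as weak limits. The
converse of the theorem, and semigroups that do not start at the identity, are
also covered.
\end{abstract}

\maketitle

%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%

Rotational symmetry leaves little freedom to a Markov process on a sphere. Such
a process is determined by a diffusion constant and by a measure that governs
the lengths of its jumps. This goes back to Bochner \cite{Bo}, and Gangolli
\cite{Ga} proved a corresponding result for symmetric spaces.

The orthogonal group $O_N$ has a free version $O_N^+$ \cite{Wa} and a
half-liberated version $O_N^*$ \cite{BS}. Banica and Goswami \cite{BG}
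introduced the spheres $S^{N-1}_+$ and $S^{N-1}_*$ on which these quantum groups
act, together with spaces $D_s$ that play the role of the spherical harmonics
of degree $s$. Das, Franz and Wang \cite[Theorem 7.5]{DFW} proved that, on each
of the three spheres, the generator of an invariant Markov semigroup acts on
$D_s$ as the scalar
\[
\lambda_s=-b\,q_s'(1)+\int_{[-1,1)}\frac{q_s(r)-1}{1-r}\dd\nu(r),
\qquad s=0,1,\ldots
\]
Here $b\ge0$, $\nu$ is a finite positive measure, and the $q_s$ are the
orthogonal polynomials of a coordinate, normalised by $q_s(1)=1$. (We have
corrected a sign, see Remark \ref{rem-compare}.) The case $b=1$, $\nu=0$ is
discussed in \cite{FTW} as a Brownian motion on the free sphere.

The proof in \cite{DFW} attaches an idempotent state to the sphere. It then
passes through a series of correspondences between invariant operators,
bi-invariant functionals and convolution semigroups. Finally it identifies the
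bi-invariant functions with the polynomials in one coordinate and applies a
L\'evy--Khintchine formula from \cite{CFK}. These correspondences hold for more
general homogeneous spaces and have their own interest. We neither use nor
reprove them.

Our proof stays on the sphere. If $x_1,\ldots,x_N$ are the coordinates, then
\[
z=x_1\otimes x_1+\cdots+x_N\otimes x_N
\]
stands for the cosine of the angle between two points. We show that the
reproducing kernel of $D_s$ is $(\dim D_s)\,q_s(z)$. A Markov operator defines
a state on pairs of points, and so its eigenvalues are the integrals of the
$q_s$ against the law of $z$ in that state. Beyond the basic theory of compact
quantum groups we quote one result, the description of the intertwiners of
$O_N$, $O_N^*$ and $O_N^+$ by pairings. It also underlies the Weingarten formula
and the fusion rules used in \cite{DFW}.

The model for this argument is the classical use of the addition theorem and of
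spherical means, see \cite{Sch,Bo}. The cancellation in Lemma \ref{lem-schur}
is the one in the proof of \cite[Theorem 2.3]{BG}. The state attached to a
completely positive map comes from Connes' theory of correspondences
\cite[Chapter V, Appendix B]{Co}. Composing a translation with a
trace-preserving conditional expectation, as in Proposition \ref{prop-mean}, is
close to Brannan's averaging method \cite[Section 3]{Bra} and to the
bi-invariant averaging in \cite{DFW}. The passage from operators to semigroups
is the usual L\'evy--Khintchine argument.

The paper is arranged as follows.

Section \ref{sec-prelim} fixes the notation and states the theorem on pairings.

In Section \ref{sec-inv} we diagonalise the invariant operators and prove the
addition formula, Proposition \ref{prop-add}.

Section \ref{sec-op} applies this formula twice, first to find the eigenvalues
of a Markov operator and then to construct spherical means.

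The classification is Theorem \ref{thm-main} in Section \ref{sec-sg}.

\subsection*{Conventions:}
Throughout, $N\ge2$ and $\times\in\{\emptyset,*,+\}$. Tensor products of
C$^*$-algebras are minimal, and all others are algebraic. Inner products are
linear in the second variable. Statements in \cite{DFW} are numbered as in the
arXiv version of January 2019.

%%%%%%%%%%
\section{Preliminaries}\label{sec-prelim}
%%%%%%%%%%

\subsection{The three spheres}

The basic facts on compact quantum groups that we need can be found in
\cite{Ti}. The $*$-algebra $\mathscr{O}(O_N^+)$ is generated by the self-adjoint
entries of a matrix $u=(u_{ij})_{i,j=1}^N$, subject to $uu^t=u^tu=1$. Adding the
relations $abc=cba$, or $ab=ba$, for all entries $a,b,c$ gives
$\mathscr{O}(O_N^*)$, or $\mathscr{O}(O_N)$. Put $\qg=O_N^\times$. The coproduct
is $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$. The Haar state $h$ is a faithful
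trace on $\pag$, and we put $\langle v,w\rangle=h(v^*w)$. Its GNS representation
gives $\pag\subset C(\qg)\subset L^\infty(\qg)$. Every $g\in O_N$ defines a
character $\chi_g(u_{ij})=g_{ij}$, and the identity matrix gives the counit
$\varepsilon$.

As in \cite{DFW}, the algebra $\A=\mathscr{O}(S^{N-1}_\times)$ of the sphere is
the unital subalgebra of $\pag$ generated by the elements $x_i=u_{1i}$. We have
$\sum_ix_i^2=1$ and $\Delta(\A)\subset\A\otimes\pag$. The norm closure of $\A$
in $C(\qg)$ is denoted by $\CS$.

Since $\chi_g(x_1)$ takes all values in $[-1,1]$, the powers of $x_1$ are
linearly independent. The law of $x_1$ under $h$, which is a measure on
$[-1,1]$, therefore has an orthogonal polynomial $q_s$ in each degree $s\ge0$.
All zeros of $q_s$ lie in $(-1,1)$. We normalise by $q_s(1)=1$, and then
$q_s'(1)>0$ for $s\ge1$.

For $I=(i_1,\ldots,i_k)$ write $x_I=x_{i_1}\cdots x_{i_k}$ and $|I|=k$. Put
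$H_{-1}=0$ and
\[
H_s=\operatorname{span}\{x_I:|I|\le s\},\qquad
D_s=H_s\cap H_{s-1}^\perp,\qquad d_s=\dim D_s .
\]
Then $\A=\bigoplus_{s\ge0}D_s$. No $D_s$ is zero, because $H_s=H_{s-1}$ would
make $\A$ finite-dimensional. Let $P_s:\pag\to D_s$ be the orthogonal projection.

\subsection{Invariant maps and pairings}

A linear map between right $\pag$-comodules is called \emph{invariant} if it
intertwines the coactions. For $T:\A\to\A$ this means
$\Delta\circ T=(T\otimes\id)\circ\Delta$.

We use two kinds of unitary comodules. One is $\pag$ with the coaction $\Delta$.
The other is $V_k=(\mathbb{C}^N)^{\otimes k}$, with its standard basis $(e_I)$
and the coaction $e_J\mapsto\sum_Ie_I\otimes u_{i_1j_1}\cdots u_{i_kj_k}$. By
unitarity, orthogonal projections onto finite-dimensional subcomodules are
invariant, and so are adjoints of invariant maps between such subcomodules. In
particular the $D_s$ are subcomodules and the $P_s$ are invariant. The map
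\[
m_k:V_k\to H_k,\qquad m_k(e_I)=x_I,
\]
is also invariant.

Let $\tau$ be a pairing of $k$ upper and $l$ lower points, each row being
numbered from left to right. Define $B_\tau:V_k\to V_l$ by
$B_\tau e_I=\sum_J\delta_\tau(I,J)e_J$. Here $I$ labels the upper row, $J$
labels the lower row, and $\delta_\tau(I,J)$ is $1$ if the two ends of every
string carry equal labels, and $0$ otherwise.

\begin{theorem}\label{thm-pair}
{\rm(\cite{Br,Ba,BS}, see \cite[Proposition 2.2 and Theorem 2.4]{BV})}
The space of invariant maps $V_k\to V_l$ is spanned by the $B_\tau$, where
$\tau$ runs over
\begin{enumerate}
\item all pairings, for $O_N$;
\item the pairings whose strings join positions of opposite parity within a
row, and positions of equal parity between the rows, for $O_N^*$;
\item the non-crossing pairings, for $O_N^+$.
\end{enumerate}
\end{theorem}

\subsection{Markov operators and Markov semigroups}

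We follow \cite[Definition 1.5]{DFW}.

\begin{definition}
A linear map $T:\A\to\A$ is a \emph{Markov operator} if it extends to a unital
completely positive map on some C$^*$-algebra $\mathsf{A}$ containing $\A$ as a
unital $*$-subalgebra. A family $(T_t)_{t\ge0}$ of linear maps on $\A$ is a
\emph{Markov semigroup} if it has such extensions to a common $\mathsf{A}$, with
$T_tT_{t'}=T_{t+t'}$ and $\lim_{t\searrow0}\|T_tv-T_0v\|=0$ for all
$v\in\mathsf{A}$.
\end{definition}

The algebra $\mathsf{A}$ is arbitrary, and $T_0=\id$ is not required.

%%%%%%%%%%
\section{Invariant operators and their kernels}\label{sec-inv}
%%%%%%%%%%

We first show that the spaces $D_s$ are irreducible and pairwise inequivalent.

\begin{lemma}\label{lem-schur}
An invariant map $R:D_k\to D_l$ is zero if $k\ne l$, and a scalar if $k=l$.
\end{lemma}

\begin{proof}
Passing to the adjoint if necessary, we assume $k\le l$. The maps
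$n_s=P_sm_s:V_s\to D_s$ are invariant and surjective. Hence $Rn_k=n_lB$ for the
invariant map $B=n_l^*(n_ln_l^*)^{-1}Rn_k$. So $Rn_k$ is a linear combination of
the maps $n_lB_\tau$, with $\tau$ as in Theorem \ref{thm-pair}.

The letters of a word $x_J$ may be permuted arbitrarily in the classical case.
In the half-liberated case we may apply any permutation that preserves the
parity of the positions.

Suppose that a string of $\tau$ joins two lower points. In the first two cases,
an allowed permutation makes the corresponding two letters adjacent. In the free
case we choose an innermost such string, whose ends are adjacent already.
Summing over the common label of the two letters gives $\sum_ix_i^2=1$. Thus
$m_lB_\tau$ takes its values in $H_{l-2}$, and $n_lB_\tau=0$.

If there is no such string, then $k=l$ and $\tau$ is an allowed permutation
(the identity, in the free case). Then $n_lB_\tau=n_k$.

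Therefore $Rn_k$ is zero if $k<l$, and a multiple of $n_k$ if $k=l$. Since $n_k$
is surjective, the lemma follows.
\end{proof}

Applying the lemma to the maps $P_lT|_{D_k}$, we see that an invariant operator
$T$ on $\A$ acts on each $D_s$ as a scalar, which we denote by $c_s(T)$.
Conversely, an operator that is scalar on each $D_s$ is invariant.

Consider the $*$-algebra $\A\otimes\Aop$, in which
$(v\otimes w)(v'\otimes w')=vv'\otimes w'w$ and $(v\otimes w)^*=v^*\otimes w^*$.
It contains the self-adjoint element
\[
z=\sum_{i=1}^Nx_i\otimes x_i,\qquad\text{with powers}\qquad
z^k=\sum_{|I|=k}x_I\otimes x_I^* .
\]
To a linear map $T:\A\to\A$ we attach the functional on $\A\otimes\Aop$ given by
\[
\omega_T(v\otimes w)=h\big(T(v)\,w\big).
\]

\begin{proposition}[Addition formula]\label{prop-add}
If $a_1,\ldots,a_{d_s}$ is an orthonormal basis of $D_s$, then
\[
\sum_{j=1}^{d_s}a_j\otimes a_j^*=d_s\,q_s(z).
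\]
Consequently, every invariant operator $T$ on $\A$ satisfies
\begin{equation}\label{eq-key}
c_s(T)=\omega_T\big(q_s(z)\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $K_s=\sum_ja_j\otimes a_j^*$. We regard $v\otimes w$ as the kernel of the
operator $a\mapsto h(wa)v$ on $\A$. An operator has at most one kernel, since
$h$ is faithful. Now $K_s$ is the kernel of $P_s$, and $z^k$ is the kernel of
the invariant operator $m_km_k^*$, extended by zero on $H_k^\perp$. By Lemma
\ref{lem-schur},
\[
z^k=\sum_{s\le k}\gamma_{ks}K_s
\]
for some scalars $\gamma_{ks}$. Moreover $\gamma_{kk}\neq0$, because
$n_kn_k^*=\gamma_{kk}\id_{D_k}$ is invertible. Solving this triangular system
gives $K_s=Q_s(z)$, with $Q_s$ a polynomial of degree $s$.

The homomorphism $\id\otimes\varepsilon$ sends $z$ to $x_1$, so
$Q_s(x_1)\in D_s$. The elements $Q_s(x_1)$ are therefore pairwise orthogonal,
and $Q_s=Q_s(1)q_s$. Since $\sum_{|I|=k}x_Ix_I^*=1$, we have
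$\omega_{\id}(z^k)=1$ for all $k$. As $h$ is a trace, it follows that
\[
Q_s(1)=\omega_{\id}(K_s)=\sum_jh(a_ja_j^*)=d_s .
\]
This proves the formula. Finally, $\omega_T(K_s)=c_s(T)\,d_s$, which is
\eqref{eq-key}.
\end{proof}

%%%%%%%%%%
\section{Markov operators on quantum spheres}\label{sec-op}
%%%%%%%%%%

By \eqref{eq-key}, the eigenvalues of $T$ can be read off from the distribution
of $z$ under $\omega_T$. For a Markov operator this distribution is a
probability measure.

\begin{proposition}\label{prop-measure}
For every invariant Markov operator $T$ on $\A$ there is a probability measure
$\mu$ on $[-1,1]$ such that $c_s(T)=\int q_s\dd\mu$ for all $s$.
\end{proposition}

\begin{proof}
We check that $\omega_T$ is a state. Clearly $\omega_T(1)=1$. For
$\xi=\sum_kv_k\otimes w_k$, the trace property gives
\[
\omega_T(\xi^*\xi)=h(y),\qquad\text{where}\qquad
y=\sum_{k,l}w_k^*\,T(v_k^*v_l)\,w_l .
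\]
Let $T$ be completely positive on $\mathsf{A}\supset\A$. If $\mathsf{A}=\CS$,
then $h(y)\ge0$ at once. For general $\mathsf{A}$, invariance gives
\[
\Delta(y)=\sum_{k,l}\Delta(w_k)^*\,
(T\otimes\id)\big(\Delta(v_k)^*\Delta(v_l)\big)\,\Delta(w_l),
\]
which is positive in $\mathsf{A}\otimes C(\qg)$. Hence
$h(y)1=(\id\otimes h)\Delta(y)\ge0$.

Next,
\[
1\pm z=\frac12\sum_{i=1}^N(x_i\otimes1\pm1\otimes x_i)^2 .
\]
So $z$ acts as a self-adjoint contraction in the GNS representation of
$\omega_T$. Let $\mu$ be its spectral measure in the cyclic vector, and apply
\eqref{eq-key}.
\end{proof}

We now realise the point masses. On the classical sphere, the following
operator averages a function over the points at angular distance $\arccos r$.

\begin{proposition}\label{prop-mean}
Let $r\in[-1,1]$. The operator $M_r$ that acts on each $D_s$ as $q_s(r)$
extends to a unital completely positive map on $\CS$.
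\end{proposition}

\begin{proof}
Write $r=\cos\theta$, and put
\[
\rho_\theta=(\chi_{g_\theta}\otimes\id)\circ\Delta,\qquad
g_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta
\end{pmatrix}\oplus 1_{N-2}.
\]
The $\rho_\theta$ form a one-parameter group of invariant $*$-automorphisms of
$\pag$. They preserve $h$, so they extend to $L^\infty(\qg)$. Since $h$ is a
trace, there is an $h$-preserving conditional expectation
$E:L^\infty(\qg)\to\A''$. In the $L^2$-sense it is the orthogonal projection
$\sum_lP_l$.

The map $T=E\rho_\theta$ is unital and completely positive. By Lemma
\ref{lem-schur}, applied to $P_l\rho_\theta|_{D_s}$, it acts on each $D_s$ as a
scalar. In particular it preserves $\A$ and $\CS$.

It remains to compute the scalars. We have
$\rho_\theta(x_i)=\cos\theta\,u_{1i}+\sin\theta\,u_{2i}$, so the relation
$uu^t=1$ gives $\sum_i\rho_\theta(x_i)x_i=r$. Summing over
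$i_k,i_{k-1},\ldots,i_1$ in turn, we get
\[
\omega_T(z^k)=\sum_{|I|=k}
h\big(\rho_\theta(x_{i_1})\cdots\rho_\theta(x_{i_k})\,x_{i_k}\cdots x_{i_1}\big)
=r^k .
\]
By \eqref{eq-key}, $c_s(T)=q_s(r)$.
\end{proof}

Thus the invariant Markov operators are exactly the averages
$\int M_r\dd\mu(r)$. The last proof also shows that
\begin{equation}\label{eq-coeff}
\langle a,\rho_\theta a\rangle=q_s(\cos\theta)
\qquad\text{for every unit vector }a\in D_s .
\end{equation}

%%%%%%%%%%
\section{Markov semigroups on quantum spheres}\label{sec-sg}
%%%%%%%%%%

For $b\ge0$ and a finite positive measure $\nu$ on $[-1,1)$, put
\begin{equation}\label{eq-lambda}
\lambda_s=-b\,q_s'(1)+\int_{[-1,1)}\frac{q_s(r)-1}{1-r}\dd\nu(r).
\end{equation}

\begin{theorem}\label{thm-main}
The following hold on each of the spheres $S^{N-1}$, $S^{N-1}_*$, $S^{N-1}_+$.
\begin{enumerate}
\item[(a)] For every invariant Markov semigroup $(T_t)_{t\ge0}$ with $T_0=\id$
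there is a unique pair $(b,\nu)$ such that
\[
T_ta=e^{t\lambda_s}a\qquad(a\in D_s,\ s\ge0,\ t\ge0).
\]
In particular its generator is defined on $\A$ and acts on $D_s$ as $\lambda_s$.
\item[(b)] Every pair $(b,\nu)$ arises in this way, and the semigroup extends to
$\CS$.
\item[(c)] For an invariant Markov semigroup with arbitrary $T_0$, there is a
pair $(b,\nu)$ such that $T_ta=e^{t\lambda_s}T_0a$ for all $a\in D_s$, $s\ge0$
and $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the polynomials
\[
f_s(r)=\frac{q_s(r)-1}{1-r},\qquad f_s(1)=-q_s'(1).
\]
The pairs $(b,\nu)$ correspond bijectively to the finite positive measures
$\sigma=b\delta_1+\nu$ on $[-1,1]$, and \eqref{eq-lambda} reads
$\lambda_s=\int f_s\dd\sigma$.

Let $(T_t)$ be an invariant Markov semigroup. By Proposition \ref{prop-measure},
$c_s(T_t)=\int q_s\dd\mu_t$ for probability measures $\mu_t$ on $[-1,1]$. The
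real function $t\mapsto c_s(T_t)$ is multiplicative, and continuous at $0$. So
either it vanishes identically, or it equals $e^{t\ell_s}$ for some
$\ell_s\in\mathbb{R}$. Let $\Sigma$ be the set of those $s$ for which the second
case occurs. The positive measures $\dd\sigma_t=t^{-1}(1-r)\dd\mu_t$ satisfy
\begin{equation}\label{eq-limit}
\int f_s\dd\sigma_t=\frac{e^{t\ell_s}-1}{t}\;\longrightarrow\;\ell_s
\qquad(t\searrow0,\ s\in\Sigma).
\end{equation}

\smallskip
We prove (a). Here $\Sigma$ contains every $s$. The $f_s$ with $s\ge1$ form a
basis of the polynomials, since $\deg f_s=s-1$. So $\int p\dd\sigma_t$ converges
for every polynomial $p$, including $p=1$. By the theorems of Weierstrass and
Riesz, $\sigma_t$ converges weakly to a finite positive measure $\sigma$, and
this is the only measure on $[-1,1]$ with $\int f_s\dd\sigma=\ell_s$ for all $s$.

\smallskip
We prove (b). Choose finitely supported positive measures $\eta_n$ on $[-1,1)$
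that converge weakly on $[-1,1]$ to $\sigma=b\delta_1+\nu$. On $\CS$ put
\[
L_n=\int\frac{M_r-\id}{1-r}\dd\eta_n(r).
\]
By Proposition \ref{prop-mean}, $L_n$ is a completely positive map minus a real
multiple of $\id$, and $L_n1=0$. The exponential series shows that $e^{tL_n}$ is
unital and completely positive for $t\ge0$. It acts on $D_s$ as
$\exp(t\int f_s\dd\eta_n)$, which tends to $e^{t\lambda_s}$. Since the
$e^{tL_n}$ are contractions and $\A$ is dense, they converge pointwise on $\CS$
to a unital completely positive map $T_t$, equal to $e^{t\lambda_s}$ on $D_s$.
Invariance, the semigroup law and continuity are clear on $\A$, and the last two
extend by density.

\smallskip
We prove (c). We need a measure $\sigma$ with $\int f_s\dd\sigma=\ell_s$ for
$s\in\Sigma$. By \eqref{eq-limit}, any weak limit point of the $\sigma_t$ will
do, so it is enough to arrange that their masses stay bounded as $t\searrow0$.
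If $\Sigma=\{0\}$ we take $\sigma=0$.

Otherwise, the common periods of the even functions
$\phi_s(\theta)=q_s(\cos\theta)$, $s\in\Sigma$, form a group
$\Gamma=\frac{2\pi}{n}\mathbb{Z}$ with $n\ge1$. Replace each $\mu_t$ by its image
under the map $\cos\theta\mapsto\cos(\operatorname{dist}(\theta,\Gamma))$. This
does not change $\int q_s\dd\mu_t$ for $s\in\Sigma$. So \eqref{eq-limit} still
holds, and now $\sigma_t$ is supported in $X=[\cos\frac{\pi}{n},1]$.

By \eqref{eq-coeff} we have $\phi_s\le1$, that is, $f_s\le0$ on $[-1,1]$. If
$\phi_s(\theta)=1$, then $\rho_\theta a=a$ in \eqref{eq-coeff}, so $\theta$ is a
period of $\phi_s$. Since $\Gamma$ does not meet $(0,\frac{\pi}{n}]$, and
$f_s(1)<0$ for $s\ge1$, the $f_s$ with $s\in\Sigma$ have no common zero in $X$.
By compactness, a finite sum $f$ of them satisfies $f\le-\delta$ on $X$ for some
$\delta>0$. Hence $\sigma_t(X)\le-\delta^{-1}\int f\dd\sigma_t$, which stays
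bounded by \eqref{eq-limit}.
\end{proof}

\begin{remark}\label{rem-compare}
Our statement differs from the wording of \cite[Theorem 7.5]{DFW} in three
points.

First, the denominator printed there is $r-1$. With $\nu$ positive it has to be
$1-r$: since $q_1(r)=r$, the other sign would give $\lambda_1>0$ for $b=0$ and
$\nu\neq0$.

Second, an atom of $\nu$ at $1$ has the same effect as $b$. We exclude it in
order to have uniqueness.

Third, if $T_0\ne\id$, then \eqref{eq-lambda} describes the generator on the
range of $T_0$ only, as in (c). Indeed, $\frac12(\id+M_{-1})$ is the projection
onto the sum of the $D_s$ with $s$ even. Compose it with the semigroup given by
$b=1$, $\nu=0$. The result is an invariant Markov semigroup whose derivative at
$0$ vanishes on $D_1$ but not on $D_2$. In \eqref{eq-lambda}, however,
$\lambda_1=-b-\nu([-1,1))$ vanishes only if all $\lambda_s$ do.
\end{remark}

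\end{document}
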